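\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}

\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\miss}{\operatorname{miss}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Query}{\texttt{Query}}
\newcommand{\Insert}{\texttt{Insert}}
\newcommand{\List}{\texttt{List}}

\title{Listing Polynomially Many Maximal Cliques\\ in Truly Subquadratic Time per Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

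\begin{abstract}
Maximal clique listing is one of the oldest problems in output-sensitive enumeration. In dense $n$-vertex graphs, the time per clique has fallen from $O(n^3)$ [Tsukiyama et al., SICOMP'77] to $n^{2+o(1)}$, which follows from the algorithm of Comin and Rizzi [Algorithmica'18] and this year's bounds on matrix multiplication. That algorithm computes $n^2$ numbers per clique, so faster matrix multiplication cannot improve it further.

Our main contribution is an algorithm that breaks this quadratic barrier whenever the output has polynomial size. For every fixed integer $c\ge 4$ and every $t\le n^c$, it lists $t$ maximal cliques of an arbitrary graph (or all of them, if there are fewer) with high probability in time
$$\left(t+n^{16/5}\right)\cdot n^{2-\frac{2}{c+8}+o(1)}.$$
For graphs with no clique larger than $k$, we also give a deterministic algorithm that runs in $\tO(n^2+tnk^{c+2})$ time without fast matrix multiplication. This is almost linear time per clique when $k=n^{o(1)}$.

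Both results come from a data structure that decides whether a clique lies inside a maximal clique found earlier. It adapts the light--heavy recursion that Dalirrooyfard, Mathialagan, Vassilevska Williams and Xu [STOC'24] developed for cliques of fixed size. Our saving in the exponent tends to zero as $c$ grows, and the case of superpolynomial output remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

A clique is \emph{maximal} if no larger clique contains it. Listing maximal cliques is a basic step in clustering, data mining and computational biology (see \cite{MU04,ELS10}). In the complement graph, the same task lists maximal independent sets and minimal vertex covers. An $n$-vertex graph can have anywhere from one to $3^{n/3}$ maximal cliques \cite{MM65}, so algorithms are compared by the time they spend \emph{per clique}.

Tsukiyama, Ide, Ariyoshi and Shirakawa \cite{TIAS77} gave the first polynomial bound, $O(nm)$ for graphs with $m$ edges. Chiba and Nishizeki \cite{CN85} replaced the factor $n$ by the arboricity, and there are further improvements for sparse graphs \cite{MU04,CGMV16}. For dense graphs, progress has come from matrix multiplication. Makino and Uno \cite{MU04} spend $n^{\omega+o(1)}$ time per clique, where $\omega$ is the matrix multiplication exponent. Comin and Rizzi \cite{CR18} process $n^2$ cliques with one rectangular product, and list the first $t$ maximal cliques in time
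$$n^{\omega+3+o(1)}+t\cdot n^{2\omega(1,1/2,1)-2+o(1)}.$$
This was $O(n^{2.094})$ per clique at the time, and they asked whether $n^{2+o(1)}$ is possible. Following the recent bound $\omega\le 9/4$ \cite{Ope26}, it is now known that $\omega(1,1/2,1)=2$ \cite{Uzn26,AVZ26}, so their algorithm does reach $n^{2+o(1)}$.

This approach can go no further. From each maximal clique it builds up to $n$ new cliques, and it tests each of them against up to $n$ vertices. The results of these tests already fill a matrix with $n^2$ entries per clique. On the other hand, a clique can be printed in $O(n)$ time.

\begin{question}\label{q:main}
Can the maximal cliques of a dense graph be listed in truly subquadratic time per clique?
\end{question}

We consider this question when the number of cliques to be listed is polynomial in $n$. This is the range in which listing takes polynomial time. It covers the first polynomially many cliques of every graph, and all cliques in the classes of \emph{graphs with few cliques} \cite{RS07}. Examples are the graphs of bounded boxicity, and the graphs that exclude the complement of a fixed matching as an induced subgraph \cite{BY89}.

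A second natural parameter is the size $k$ of the largest clique. A graph with $t$ maximal cliques has at most $2^kt$ cliques, so exhaustive search takes $\tO(2^kn)$ time per maximal clique. This stops being useful at $k=\log_2 n$.

\begin{question}\label{q:small}
Is almost linear time per clique possible when the cliques are small, but larger than logarithmic?
\end{question}

\subsection{Our Contributions}

We answer both questions positively for outputs of any polynomial size. Table~\ref{tab:results} compares our bounds with earlier ones. We write $\mu(G)$ for the number of maximal cliques of $G$, and ``listing $t$ maximal cliques'' means listing $\min\{t,\mu(G)\}$ distinct ones.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
\textbf{Reference} & \textbf{Time per clique} & \textbf{Range}\\ \hline\hline
\cite{TIAS77} & $O(n^3)$ & all $t$\\
\cite{MU04} with \cite{Ope26} & $n^{9/4+o(1)}$ & all $t$\\
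\cite{CR18} with \cite{Uzn26} & $n^{2+o(1)}$ & $t\ge n^{3.25}$\\ \hline
Theorem~\ref{thm:main} with $c=4$ & $O(n^{1.834})$ & $n^{3.2}\le t\le n^4$\\
Theorem~\ref{thm:main} & $n^{2-2/(c+8)+o(1)}$ & $n^{3.2}\le t\le n^c$\\
Theorem~\ref{thm:small} & $n^{1+o(1)}$ & $n\le t\le n^{O(1)}$, cliques of size $n^{o(1)}$
\end{tabular}
\caption{Amortized time for listing $t$ maximal cliques in a dense $n$-vertex graph.}
\label{tab:results}
\end{table}

\paragraph{Truly subquadratic listing in all graphs.}
Our main theorem places no restriction on the graph. In particular, $\mu(G)$ may be exponential.

\begin{theorem}\label{thm:main}
Fix an integer $c\ge4$. Given an $n$-vertex graph and $t\le n^c$, one can list $t$ maximal cliques with high probability in time
$$\left(t+n^{16/5}\right)\cdot n^{2-\frac{2}{c+8}+o(1)}.$$
\end{theorem}

For example, a graph with $n^4$ maximal cliques can be handled in $O(n^{5.834})$ time instead of $n^{6+o(1)}$. To our knowledge, no truly subquadratic bound per clique was known for general graphs for any polynomial value of $t$. The amortized bound also yields a bound on the \emph{delay}, the longest wait between consecutive outputs.

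\begin{corollary}\label{cor:delay}
Fix an integer $c\ge 4$. After $O(n^{5.2})$ preprocessing time, one can list $n^c$ maximal cliques with delay $n^{2-2/(c+8)+o(1)}$, with high probability.
\end{corollary}

\paragraph{Almost linear listing in graphs with small cliques.}
For small cliques we need neither randomness nor fast matrix multiplication, and the factor $2^k$ of exhaustive search becomes polynomial in $k$.

\begin{theorem}\label{thm:small}
Fix $c\ge1$. Given an $n$-vertex graph, an upper bound $k\ge2$ on the size of its cliques, and $t\le n^c$, one can list $t$ maximal cliques deterministically in $\tO(n^2+tnk^{c+2})$ time.
\end{theorem}

\paragraph{What remains open.}
The saving in Theorem~\ref{thm:main} depends on $c$. We do not obtain a single $\eps>0$ such that $O(n^{2-\eps})$ time per clique suffices for all $t$, so Question~\ref{q:main} stays open for superpolynomial outputs. Also, our algorithms remember the cliques they have found. Their space is bounded only by their running time, whereas the space used in \cite{TIAS77,MU04,CR18} does not depend on $t$.

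\subsection{Our Techniques}

\paragraph{Covers instead of maximality tests.}
We start from the classical search for maximal cliques \cite{TIAS77,LLR80,JYP88}. From each known maximal clique $I$ and each vertex $v\notin I$, it forms the \emph{candidate} $(I\cap N(v))\cup\{v\}$. If every candidate is contained in a known maximal clique, then all maximal cliques are known. There are about $tn$ candidates, and only $t$ of them lead to something new. We therefore need to recognize, in much less than $n$ time, that a candidate lies inside a known clique. Equality with a known clique can be tested with a dictionary, as is done for concept lattices \cite{NR99}. Containment is harder, because a maximal clique has exponentially many subsets.

\paragraph{Finding covers from smaller cliques.}
Our main tool comes from work on cliques of fixed size. Dalirrooyfard, Mathialagan, Vassilevska Williams and Xu \cite{DMVX24}, extending the triangle listing algorithm of Bj\"orklund, Pagh, Vassilevska Williams and Zwick \cite{BPVZ14}, classify small cliques by the number of larger cliques that contain them. They recurse into the neighborhoods of the light ones. Double counting shows that few heavy ones remain, so the rest of the problem lives in a small graph.

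We apply this recursion to the family of maximal cliques found so far. Suppose that all cliques have size at most $k$ and that $t<h^d$. A small clique $P$ is allowed to lie in fewer than $h^{d-|P|}$ known maximal cliques, and a vertex $x$ is \emph{heavy} for $P$ if $P\cup\{x\}$ exceeds its allowance. (Geometric thresholds of this kind go back to the sunflower lemma \cite{ER60}.) Given a candidate $S$, we start with $P=\emptyset$ and keep moving a light vertex of $S$ into $P$. If this happens $d$ times, no known clique contains $S$. Otherwise $S$ lies in a \emph{window}, consisting of $P$ and fewer than $kh$ heavy vertices.

The recursion of \cite{DMVX24} ends because the size of the clique being sought decreases. Ours ends because the counts decrease, so its depth does not depend on $k$. The other new step is what happens in the window. We enlarge $S$ greedily to a clique $S'$ that is maximal \emph{within the window}. Every clique $J$ containing $S'$ meets the window in exactly $S'$, so containment has become equality. It now suffices to store the intersection of each known $J$ with the windows of its subsets of size less than $d$. This costs about $k^{d+1}$ time per maximal clique and $k^2h$ time per candidate.

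\paragraph{Extending to large cliques.}
When cliques are large, we first sample a set $R$ of about $n/\lambda$ vertices. We use the batched product of \cite{CR18}, restricted to $R$, to discard all candidates that a vertex of $R$ extends. This costs about $n^2/\lambda$ per maximal clique. A surviving candidate can be extended by only $\tO(\lambda)$ vertices. Moreover, as in bit sampling for nearest neighbors \cite{IM98}, two maximal cliques that agree on $R$ differ in only $\tO(\lambda)$ vertices. So we group the survivors by their intersection with $R$, and describe each by its difference from one member of its group. These differences play the role of small cliques, with $k=\tO(\lambda)$. The time per maximal clique is then roughly
$$n^2/\lambda\;+\;n\lambda^2t^{1/d}\;+\;\lambda^{d+1},$$
and we take $d=c+6$ and $\lambda\approx n^{2/(c+8)}$.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and proves three basic lemmas. Section~\ref{sec:cover} presents the data structure. Section~\ref{sec:small} uses it to prove Theorem~\ref{thm:small}, and Section~\ref{sec:general} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:delay}.

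\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
The graph $G=(V,E)$ is stored as an adjacency matrix. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ by $S+x$ and $S-x$, and $\oplus$ denotes symmetric difference. The empty set is a clique. The family of maximal cliques of $G$ is $\cM(G)$, so $\mu(G)=|\cM(G)|$. For a clique $S$ and a vertex $u$, let
$$\miss_S(u)=|S\setminus N[u]|.$$
We say that $u$ \emph{extends} $S$ if $u\notin S$ and $\miss_S(u)=0$. To \emph{scan} a set of vertices is to go through it once, adding to the current clique each vertex that extends it. Afterwards no vertex of the set extends the resulting clique.

We use a word RAM with $O(\log n)$-bit words. The notation $\tO$ hides polylogarithmic factors, which may depend on the constant $c$. ``With high probability'' means with probability $1-O(n^{-2})$. Dictionaries are deterministic tries, in which an operation on a key of $\ell$ words takes $\tO(\ell)$ time.

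\paragraph{Matrix multiplication.}
Let $\omega(x,y,z)$ be the exponent of multiplying an $n^x\times n^y$ matrix by an $n^y\times n^z$ matrix in characteristic zero. As usual, these bounds apply to integer matrices with $O(\log n)$-bit entries, and a running time of $n^{a+o(1)}$ means $O(n^{a+\eps})$ for every fixed $\eps>0$. We rely on two outside results. One is $\omega<5/2$ \cite{CW90}. The other is the following.

\begin{theorem}[Uzna\'nski \cite{Uzn26}; see also \cite{AVZ26}]\label{thm:mm}
If $x,z>0$ and $1/x+1/z\le1$, then $\omega(x,1,z)=x+z$.
\end{theorem}

We need only the case $x=11/5$, $z=11/6$. Throughout, let $B=\lceil n^{11/5}\rceil$. Splitting the second matrix into groups of $n^{11/6}$ columns gives the form we use.

\begin{corollary}\label{cor:mm}
For $0\le\gamma\le1/6$, a $B\times n$ matrix can be multiplied by an $n\times O(n^{2-\gamma})$ matrix in $B\cdot n^{2-\gamma+o(1)}$ time.
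\end{corollary}

\subsection{Problem Definitions}

\begin{definition}[Cover]
A \emph{cover} of a clique $S$ is a maximal clique of $G$ that contains $S$.
\end{definition}

\begin{definition}[Candidate]
For $I\in\cM(G)$ and $v\notin I$, the clique $I[v]=(I\cap N(v))+v$ is a \emph{candidate} of $I$. Given $R\subseteq V$, a candidate \emph{survives} $R$ if no vertex of $R$ extends it.
\end{definition}

\subsection{Basic Lemmas}

The first lemma is standard.

\begin{lemma}\label{lem:mono}
For every $U\subseteq V$, distinct maximal cliques of $G[U]$ have distinct covers in $G$, and hence $\mu(G[U])\le\mu(G)$. For every vertex $v$, we have $\mu(G)\le2\mu(G-v)$.
\end{lemma}
\begin{proof}
If $J$ covers $K\in\cM(G[U])$, then $J\cap U$ is a clique of $G[U]$ containing $K$, so $J\cap U=K$. This gives the first statement.

A maximal clique of $G$ that avoids $v$ is maximal in $G-v$. If $J\in\cM(G)$ contains $v$, choose $I\in\cM(G-v)$ containing $J-v$. The clique $(I\cap N(v))+v$ contains $J$ and therefore equals it. So each of the two kinds has at most $\mu(G-v)$ members.
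\end{proof}

The next lemma is the argument of \cite{TIAS77}, applied to a vertex order that begins with $R$. It shows that candidates that do not survive can be ignored.

\begin{lemma}\label{lem:closure}
Let $G$ have at most $n$ vertices, let $R\subseteq V$, and let $\cK_0\subseteq\cK_1\subseteq\dots\subseteq\cK_n\subseteq\cM(G)$. Suppose that
\begin{enumerate}
\item[(i)] every maximal clique of $G[R]$ has a cover in $\cK_0$, and
\item[(ii)] for every $r\in\{1,\dots,n\}$ and $I\in\cK_{r-1}$, every candidate of $I$ that survives $R$ has a cover in $\cK_r$.
\end{enumerate}
Then $\cK_n=\cM(G)$.
\end{lemma}
\begin{proof}
Write $V\setminus R=\{v_1,\dots,v_p\}$ and $V_r=R\cup\{v_1,\dots,v_r\}$. We show by induction on $r\le p$ that every maximal clique of $G[V_r]$, and thus every clique of $G[V_r]$, has a cover in $\cK_r$. The case $r=0$ is (i), and the case $r=p$ proves the lemma.

Let $K\in\cM(G[V_r])$ with $r\ge1$. By induction, $K-v_r$ has a cover $I\in\cK_{r-1}$. If $K\subseteq I$, we are done. Otherwise $v_r\in K\setminus I$ and $K\subseteq I[v_r]$. A vertex of $R$ that extended $I[v_r]$ would also extend $K$, which is impossible since $R\subseteq V_r$. So $I[v_r]$ survives, and (ii) gives a cover of $K$ in $\cK_r$.
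\end{proof}

\begin{lemma}\label{lem:complete}
Given $b$ cliques of a graph with at most $n$ vertices, one can compute a cover of each in total time $O((b+n)n^{5/3})$.
\end{lemma}
\begin{proof}
By padding, assume $b\ge n$. Split $V$ into $O(n/s)$ blocks of size at most $s=\lceil n^{2/3}\rceil$. We scan the blocks in order, for all cliques at once.

At the start of a block, compute $\miss_K(u)$ for every current clique $K$ and every $u$ in the block. This is the product of a $b\times n$ incidence matrix with an $n\times s$ non-adjacency matrix. It splits into $O(bn/s^2)$ square products of size $s$, so it takes $O(bns^{1/2})$ time. Then scan the block for each $K$, updating the $s$ counts whenever a vertex is added. This takes $O(bs^2)$ time. The total is $O((n/s)(bns^{1/2}+bs^2))=O(bn^{5/3})$.
\end{proof}

\section{Finding Covers from Smaller Cliques}\label{sec:cover}

In this section we build a data structure that answers a query clique with one of its covers. It does expensive work only when the answer is new.

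Fix a clique $Z$, called the \emph{center}, and integers $k\ge2$, $1\le d\le1+\log_2n$ and $h\ge1$ with $h^d\le n^{O(1)}$. A clique $K$ is represented by the sorted list $K\oplus Z$. On a first reading one may take $Z=\emptyset$.

\begin{definition}
A clique $S$ is \emph{$k$-close} to $Z$ if $|K\oplus Z|\le k$ for every clique $K\supseteq S$.
\end{definition}

\begin{theorem}\label{thm:cover}
Suppose that the bit vector of $Z$ and all values $\miss_Z(u)$ are given. There is a deterministic data structure that answers each query clique with a cover of it. If $q$ queries are made, all $k$-close to $Z$, and the number $s$ of distinct answers is less than $h^d$, then the total time is
$$\tO\left(q\cdot k^2h+s\cdot\left(nk+k^{d+1}\right)\right).$$
\end{theorem}

The answers are correct for arbitrary query cliques. The two hypotheses affect only the running time.

\subsection{Algorithm}

The structure holds a family $\cJ\subseteq\cM(G)$, initially empty. For $P\subseteq V\setminus Z$ with $|P|\le d$, let $L(P)$ be the list of members of $\cJ$ that contain $P$, and let $\Delta(P)=|L(P)|$. The nonempty lists and their lengths are kept in a dictionary.

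For $|P|<d$, a vertex $x\notin Z\cup P$ is \emph{heavy for $P$} if
$$\Delta(P+x)\ge h^{d-|P|-1},$$
and \emph{light for $P$} otherwise. We keep the list $H(P)$ of vertices that are heavy for $P$, and define the \emph{window}
$$W(P)=Z\cup P\cup H(P).$$
Since $\cJ$ only grows, so do the windows. Finally, we keep a dictionary $D$ whose keys are cliques. Each key points to a member of $\cJ$ that contains it. Keys are never deleted, and adding a key that is already present has no effect. Algorithm~\ref{alg:cover} gives the two operations.

\begin{algorithm}[ht]
\caption{The cover structure.}\label{alg:cover}
\smallskip
$\Query(S)$: \quad \textbf{Input:} a clique $S$. \quad \textbf{Output:} a cover of $S$.
\begin{enumerate}
\item Set $P=\emptyset$. While $|P|<d$ and $S\not\subseteq W(P)$, add a vertex of $S\setminus W(P)$ to $P$.
\item If $|P|=d$, set $S'=S$. Otherwise, starting from $S$, scan $(Z\setminus S)\cup H(P)$ to obtain a clique $S'$, and if $S'$ is a key of $D$, return the clique it points to.
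\item Starting from $S'$, scan $V$ to obtain a maximal clique $J$. Call $\Insert(J)$ and return $J$.
\end{enumerate}
$\Insert(J)$: \quad \textbf{Input:} a maximal clique $J\notin\cJ$.
\begin{enumerate}
\item Add $J$ to $\cJ$, and to $L(Q)$ for every $Q\subseteq J\setminus Z$ with $|Q|\le d$.
\item For every nonempty such $Q$ that now has $\Delta(Q)=h^{d-|Q|}$, and every $x\in Q$, append $x$ to $H(Q-x)$. Then, for each of these pairs $(Q,x)$ and every $J'\in L(Q)$, add the key $J'\cap W(Q-x)$ pointing to $J'$.
\item For every $P\subseteq J\setminus Z$ with $|P|<d$, add the key $J\cap W(P)$ pointing to $J$.
\end{enumerate}
\end{algorithm}

\paragraph{Correctness.}
Every key is contained in the clique it points to, and $S\subseteq S'$. So every answer is a cover of $S$. We must also check that $\Insert$ is called only on new cliques. This follows from the next two claims, by induction over the operations.

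\begin{claim}\label{cl:keys}
Between operations, $J\cap W(P)$ is a key of $D$ for every $J\in\cJ$ and every $P\subseteq J\setminus Z$ with $|P|<d$.
\end{claim}
\begin{proof}
Step 3 of $\Insert$ establishes this for the clique being inserted. For an older clique $J'$, the set $J'\cap W(P)$ changes only if some $x\in J'$ becomes heavy for $P$. That happens exactly when $Q=P+x$ reaches $\Delta(Q)=h^{d-|Q|}$. Since $J'\in L(Q)$, Step 2 then adds the new key.
\end{proof}

\begin{claim}\label{cl:new}
If $\Query$ reaches Step 3, then no member of $\cJ$ contains $S'$.
\end{claim}
\begin{proof}
Step 1 maintains $P\subseteq S\setminus Z$. Suppose first that it ends with $|P|=d$. The last vertex added was light for a set of size $d-1$, so $\Delta(P)<h^0=1$. No member of $\cJ$ contains $P$, and $P\subseteq S'$.

Now suppose that $|P|<d$, so that $S\subseteq W(P)$. Step 2 scans all of $W(P)\setminus S$ and nothing outside $W(P)$. Hence $S'$ is a maximal clique of $G[W(P)]$. If some $J\in\cJ$ contained $S'$, then $J\cap W(P)$ would be a clique of $G[W(P)]$ containing $S'$, and thus equal to $S'$. As $P\subseteq J\setminus Z$, Claim~\ref{cl:keys} would make $S'$ a key, and the query would have returned in Step 2.
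\end{proof}

Consequently, Step 3 of $\Query$ is executed exactly once for each distinct answer.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
It remains to bound the time. Every clique formed during a scan, and every member of $\cJ$, contains a $k$-close query. Its representation therefore has length at most $k$. The same holds for the keys, because $Z\subseteq W(P)$ implies $(J\cap W(P))\oplus Z\subseteq J\oplus Z$. For any clique $K$ and vertex $u$,
$$\miss_K(u)=\miss_Z(u)-\big|(Z\setminus K)\setminus N[u]\big|+\big|(K\setminus Z)\setminus N[u]\big|.$$
So a scan spends $O(k)$ time per vertex. Whether a vertex belongs to $W(P)$ can be decided with one counter lookup, in $\tO(1)$ time.

\paragraph{Queries.}
Every set $P$ visited in Step 1 satisfies $\Delta(P)<h^{d-|P|}$. For $P=\emptyset$ this holds because $|\cJ|\le s<h^d$, and it is preserved because only light vertices are added. Each member of $\cJ$ has at most $k$ vertices outside $Z$. For $|P|<d$, double counting gives
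$$|H(P)|\cdot h^{d-|P|-1}\le\sum_{x\notin Z\cup P}\Delta(P+x)\le k\,\Delta(P)<k\,h^{d-|P|},$$
so $|H(P)|<kh$. Step 1 examines the at most $k$ vertices of $S\setminus Z$ in each of at most $d$ iterations. Step 2 scans at most $k+kh$ vertices and makes one lookup. Together they take $\tO(k^2h)$ time. The scan in Step 3 takes $O(nk)$ time and is performed $s$ times.

\paragraph{Insertions.}
A set of size at most $k$ has at most $2k^j$ subsets of size at most $j$. A key $J\cap W(P)$ is computed and stored in $\tO(k)$ time, by testing each vertex of $J\setminus Z$. So Steps 1 and 3 of $\Insert$ take $\tO(k^{d+1})$ time.

We charge Step 2 to the cliques $J'$. Each set $Q$ reaches its threshold at most once. Over the lifetime of the structure, a fixed $J'$ therefore receives at most one key for each pair $(Q,x)$ with $x\in Q\subseteq J'\setminus Z$ and $|Q|\le d$. There are at most $2dk^d$ such pairs, so $J'$ is charged $\tO(k^{d+1})$ time.
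\end{proof}

\section{Listing Algorithm for Graphs with Small Cliques}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We may assume $k\le n$. Use a single cover structure with
$$Z=\emptyset,\qquad d=\left\lceil\frac{\log n}{\log k}\right\rceil,\qquad h=\lfloor t^{1/d}\rfloor+1.$$
All values $\miss_Z(u)$ are zero, and every clique is $k$-close to $Z$. First call $\Query(\emptyset)$. Then go through the distinct answers $I$ in order of discovery, and call $\Query(I[v])$ for every $v\notin I$. Stop when $t$ distinct answers have appeared or all answers have been processed.

\paragraph{Correctness.}
Suppose that all answers have been processed. Then the family of answers is nonempty and contains a cover of every candidate of each of its members. Apply Lemma~\ref{lem:closure} with $R=\emptyset$ and every $\cK_r$ equal to this family. It shows that the family is $\cM(G)$.

\paragraph{Runtime analysis.}
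There are at most $tn+1$ queries, each formed in $O(k)$ time, and at most $t<h^d$ distinct answers. Since $n\le k^d<nk$, we have $k^{d+1}<nk^2$ and $h\le n^{c/d}+1\le k^c+1$. By Theorem~\ref{thm:cover}, the time after reading the input is $\tO(tnk^2h+t(nk+k^{d+1}))=\tO(tnk^{c+2})$.
\end{proof}

\section{Extending the Algorithm to All Graphs}\label{sec:general}

Fix an integer $c\ge4$, and set
\begin{gather*}
\gamma=\frac{2}{c+8},\qquad d=c+6,\qquad h=\lfloor(2n^c)^{1/d}\rfloor+1,\\
\lambda=\lceil n^\gamma\rceil,\qquad w=\lceil(2c+3)\lambda\ln n\rceil,\qquad k=3w.
\end{gather*}
Then $\gamma\le1/6$ and $k=\tO(n^\gamma)$. Moreover $\gamma(d+1)=2-\gamma$, and $\frac cd=\frac{c}{c+6}\le\frac{c+2}{c+8}=1-3\gamma$. Hence
\begin{equation}\label{eq:params}
k^2h=\tO(n^{1-\gamma}),\qquad k\lambda=\tO(n^{1-\gamma}),\qquad nk+k^{d+1}=\tO(n^{2-\gamma}).
\end{equation}
These parameters stay fixed when we pass to induced subgraphs. In this section, $G$ is thus a graph with \emph{at most} $n$ vertices.

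\subsection{Grouping the Surviving Candidates}

Let $R$ contain each vertex of $G$ independently with probability $1/\lambda$. The \emph{trace} of a clique $S$ is $S\cap R$.

\begin{lemma}\label{lem:sample}
Every cover of a surviving candidate has the same trace as that candidate. If $\mu(G)\le2n^c$, then with probability $1-O(n^{-3})$ both of the following hold:
\begin{enumerate}
\item[(a)] $|R|\le2n/\lambda$;
\item[(b)] whenever $S$ and $Z$ are surviving candidates with the same trace, $S$ is $k$-close to $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $J$ covers $S$, every vertex of $J\setminus S$ extends $S$. If $S$ survives, none of these vertices is in $R$. This proves the first statement. Part (a) is a Chernoff bound.

For (b), consider the sets $J\oplus J'$ for $J,J'\in\cM(G)$, and for each candidate the set of vertices that extend it. These are $O(n^{2c})$ sets, and they do not depend on $R$. A set of size more than $w$ is disjoint from $R$ with probability at most $e^{-w/\lambda}\le n^{-2c-3}$. So with probability $1-O(n^{-3})$, each of these sets that is disjoint from $R$ has size at most $w$. Assume this event.

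Let $K\supseteq S$ be a clique, and let $J$ and $J'$ be covers of $K$ and $Z$. At most $w$ vertices extend $S$, so $|J\setminus K|\le|J\setminus S|\le w$. Likewise $|J'\setminus Z|\le w$. By the first statement, $J\cap R=S\cap R=Z\cap R=J'\cap R$, so $|J\oplus J'|\le w$. The triangle inequality gives $|K\oplus Z|\le3w=k$.
\end{proof}

\subsection{Processing a Batch of Cliques}

We cannot afford to write down every candidate, since that may take $n^2$ time per maximal clique. Instead we locate its difference from the center by fingerprinting. Split the vertices into at most $\lceil n/\lambda\rceil$ blocks $U_1,U_2,\dots$ of size at most $\lambda$. Give each vertex $x$ an independent uniform weight $\rho_x\in\{1,\dots,n^{c+6}\}$, and define the \emph{fingerprints}
$$\varphi_j(S)=\sum_{x\in S\cap U_j}\rho_x.$$
Two fixed sets that differ in $U_j$ have the same $j$th fingerprint with probability at most $n^{-c-6}$.

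\begin{lemma}\label{lem:batch}
Suppose that $|R|\le2n/\lambda$. Each of the following tasks takes $B\cdot n^{2-\gamma+o(1)}$ time.
\begin{enumerate}
\item[(a)] Given at most $B$ maximal cliques, compute for every candidate of each of them its trace, its fingerprints, and whether it survives $R$.
\item[(b)] Given at most $B$ cliques $Z$, compute all values $\miss_Z(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), membership in $I[v]$ can be tested in constant time, so a trace takes $O(|R|)$ time. Writing $\mathbf 1[\cdot]$ for an indicator, we have for $v\notin I$ and $u\in R$
\begin{align*}
\miss_{I[v]}(u)&=\mathbf 1\big[v\notin N[u]\big]+\sum_{x\in I}\mathbf 1\big[x\in N(v)\setminus N[u]\big],\\
\varphi_j(I[v])&=\rho_v\,\mathbf 1[v\in U_j]+\sum_{x\in I}\rho_x\,\mathbf 1[x\in N(v)\cap U_j].
\end{align*}
All the sums are entries of one matrix product. The left factor is the incidence matrix of the given cliques. The right factor has a row for each vertex $x$, and a column for each pair $(v,u)$ and each pair $(v,j)$. It has $O(n^{2-\gamma})$ columns and is built in $O(n^{3-\gamma})$ time, so Corollary~\ref{cor:mm} applies. The values $\miss_{I[v]}(u)$ and the trace determine whether $I[v]$ survives.

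For (b), multiply the incidence matrix of the cliques by the matrix with entries $\mathbf 1[x\notin N[u]]$. This product has at most $n$ columns, so Corollary~\ref{cor:mm} applies again.
\end{proof}

\subsection{Algorithm}

Algorithm~\ref{alg:list} keeps one cover structure for each trace that it encounters. The weights $\rho_x$ are chosen once, before the outermost call.

\begin{algorithm}[ht]
\caption{$\List(G)$.}\label{alg:list}
\smallskip
\textbf{Input:} a graph $G$ with at most $n$ vertices. \quad \textbf{Output:} $\cM(G)$.
\begin{enumerate}
\item If $G$ has no vertices, return $\{\emptyset\}$.
\item Sample $R$ and call $\List(G[R])$. Use Lemma~\ref{lem:complete} to find a cover in $G$ of each returned clique. Let $\cK$ be the set of these covers, all marked unprocessed.
\item Perform $n$ rounds. In each round, split the members of $\cK$ that are unprocessed at its start into batches of size $B$, the last possibly smaller. For each batch:
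\begin{enumerate}
\item Apply Lemma~\ref{lem:batch}(a), and mark the batch processed.
\item For each trace of a surviving candidate that has no center yet, make one such candidate its center. Apply Lemma~\ref{lem:batch}(b) to the new centers, $B$ at a time. Create for each an empty cover structure with parameters $k,d,h$.
\item For each surviving candidate $S$, look up the center $Z$ of its trace. Compute $S\oplus Z$ by inspecting the blocks $U_j$ with $\varphi_j(S)\ne\varphi_j(Z)$. Call $\Query(S)$ in the structure of $Z$. If this inserts a clique that is not in $\cK$, add that clique to $\cK$ as unprocessed.
\end{enumerate}
\item Return $\cK$.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:list}
Let $G$ have at most $n$ vertices, and let $\mu=\mu(G)$.
\begin{enumerate}
\item[(a)] The probability that $\List(G)$ halts within $n^{c+3}$ steps with an output other than $\cM(G)$ is at most $n^{-3}$.
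\item[(b)] If $\mu\le2n^c$, then with probability $1-O(n^{-3})$, $\List(G)$ returns $\cM(G)$ in time $(\mu+n^{16/5})\cdot n^{2-\gamma+o(1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define the \emph{ideal run} by replacing each test $\varphi_j(S)\ne\varphi_j(Z)$ with the test $S\cap U_j\ne Z\cap U_j$, at the same cost. The sequence of tests in the ideal run does not depend on the weights $\rho_x$. By a union bound, its first $n^{c+3}$ tests all agree with the fingerprint tests, except with probability at most $n^{c+3}/n^{c+6}=n^{-3}$. In that case the real run follows the ideal run for at least $n^{c+3}$ steps. The time bound in (b) is smaller than $n^{c+3}$, so it suffices to analyze the ideal run.

\paragraph{Correctness.}
We show by induction over the recursion that an ideal run that halts returns $\cM(G)$, whatever sets $R$ were sampled. Let $\cK_r$ be the value of $\cK$ after $r$ rounds. The recursive call is correct, so $\cK_0$ satisfies condition (i) of Lemma~\ref{lem:closure}. Every member of $\cK_{r-1}$ has been processed by the end of round $r$, and each of its surviving candidates has been queried. By Theorem~\ref{thm:cover}, the answer is a cover of that candidate. This cover has been in $\cK$ since it was inserted into its structure, or earlier. So condition (ii) holds, and $\cK_n=\cM(G)$. This proves (a).

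\paragraph{Runtime analysis.}
Assume $\mu\le2n^c$. A vertex reaches recursion depth $\ell$ with probability $\lambda^{-\ell}$. So with probability at least $1-n^{-3}$, the graph at depth $\lceil4/\gamma\rceil=O(1)$ has no vertices. By Lemma~\ref{lem:mono}, the graph at every depth has at most $\mu$ maximal cliques. Conditioned on that graph, its sample $R$ satisfies Lemma~\ref{lem:sample} with probability $1-O(n^{-3})$. Assume that all these events hold. We bound the time of one call, excluding its recursive call.

\emph{Initial covers.} Step 2 takes $O((\mu+n)n^{5/3})$ time, and $5/3<2-\gamma$.

\emph{Matrix products.} Each maximal clique is processed once, and each round has at most one batch of size less than $B$. So there are at most $n+\mu/B$ batches. The centers have distinct traces, and each is the trace of a maximal clique by Lemma~\ref{lem:sample}. So there are at most $\mu$ centers, and each is written down in $O(n)$ time. Lemma~\ref{lem:batch}(b) is applied to at most $\mu/B$ full groups, and to at most one further group per batch. All applications of Lemma~\ref{lem:batch} together take time
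$$O(n+\mu/B)\cdot B\cdot n^{2-\gamma+o(1)}=(n^{16/5}+\mu)\cdot n^{2-\gamma+o(1)}.$$

\emph{Differences.} There are at most $\mu n$ candidates. For each surviving one, looking up its trace and comparing fingerprints takes $\tO(n/\lambda)$ time. By Lemma~\ref{lem:sample}(b), it differs from its center in at most $k$ blocks, and inspecting them takes $O(k\lambda)$ time. By \eqref{eq:params}, the total is $\tO(\mu n^{2-\gamma})$.

\emph{Cover structures.} By Lemma~\ref{lem:sample}(b), every query is $k$-close to its center. Each structure has at most $\mu<h^d$ distinct answers, so Theorem~\ref{thm:cover} applies. A maximal clique $J$ can be an answer only in the structure of the trace $J\cap R$. Hence there are at most $\mu$ insertions over all structures, and each is checked against $\cK$ in $\tO(n)$ time. By \eqref{eq:params}, the total is
$$\tO\left(\mu n\cdot k^2h+\mu\cdot(nk+k^{d+1})\right)=\tO(\mu n^{2-\gamma}).$$

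Adding these bounds over the $O(1)$ levels of recursion proves (b).
\end{proof}

\subsection{Listing a Specified Number of Cliques}

Proposition~\ref{prop:list}(b) lists all maximal cliques when there are polynomially many. For other graphs, we search for an induced subgraph with about $t$ maximal cliques. A reduction with the same purpose for cliques of fixed size appears in \cite{DMVX24}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $t=1$ is a single scan, so let $t\ge2$. Let $G_i$ be the subgraph induced by the first $i$ vertices, and let $\mu_i=\mu(G_i)$. Then $\mu_0=1$, and $\mu_{i-1}\le\mu_i\le2\mu_{i-1}$ by Lemma~\ref{lem:mono}.

To \emph{test} $i$, run $\List(G_i)$ for the time that Proposition~\ref{prop:list}(b) allows for $2t$ maximal cliques. Declare $i$ \emph{small} if the run halts with fewer than $t$ cliques. We make $O(\log n)$ tests with fresh randomness. With high probability, every run that halts is correct, and every run with $\mu_i\le2t$ halts. In that case, a tested index $i$ is declared small if and only if $\mu_i<t$.

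If $n$ is small, its test has listed $\cM(G)$. Otherwise, binary search finds and tests the least $i$ with $\mu_i\ge t$. Since $\mu_i\le2\mu_{i-1}<2t$, that test returns $\cM(G_i)$. Take $t$ of these cliques and compute their covers in $G$ by Lemma~\ref{lem:complete}. The covers are distinct by Lemma~\ref{lem:mono}. The total time is $(t+n^{16/5})\cdot n^{2-\gamma+o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:delay}]
We use the standard buffering argument. Fix $0<\eps<\gamma$, and let $t_j=\min\{2^j\lceil n^{16/5}\rceil,n^c\}$. For $j=0,1,\dots$, run Theorem~\ref{thm:main} with $t=t_j$, and put the cliques not seen before into a queue. Stop once $t_j=n^c$ or a run returns fewer than $t_j$ cliques. Each run fails with probability $\tO(n^{-3})$, so with high probability all of them succeed. There is an $F=O(n^{2-\gamma+\eps})$ such that run $j$ takes at most $t_jF$ steps, including the removal of repeats.

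Run $0$ is the preprocessing and takes $O(n^{5.2})$ time. After it, output one clique from the queue every $4F$ steps. Runs $1,\dots,j$ take at most $4t_{j-1}F$ steps together, so at most $t_{j-1}$ outputs fall due before run $j$ ends. At least $t_{j-1}$ distinct cliques had entered the queue by the end of run $j-1$. Thus every output is available when it is due. After the last run, at least $\min\{n^c,\mu(G)\}$ distinct cliques have entered the queue.
\end{proof}

\end{document}
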